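\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wdis}{w^{\mathrm{dis}}}
\newcommand{\wcon}{w^{\mathrm{con}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\di}{div}

\title[Decay without the Shizuta--Kawashima condition]{On Exact Decay Laws for Partially Dissipative Hyperbolic Systems without the Shizuta--Kawashima Condition}
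\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large time asymptotics of the energy for linear partially dissipative symmetric hyperbolic systems with constant coefficients on $\R^d$. The Shizuta--Kawashima condition may fail on an arbitrary set of directions, a case left open by Beauchard and Zuazua. Apart from a trivial case of exponential decay, the non-conserved part of the energy, divided by $t^{-\alpha}(\log t)^k$, converges to a non-zero quadratic form in the datum. The rational number $\alpha$ and the integer $k$ are determined by the way in which the spectral gap of the symbol vanishes on the unit sphere. We deduce the corresponding decomposition of solutions, show that a single degenerate direction lowers $\alpha$ from $\frac d2$ to at most $\frac{d-1}{2}$, and list all decay laws in the plane. Constructions show that every pair $(\alpha,k)$ occurs in some dimension, and that the smallest exponent for $n\times n$ systems is of order $n^{-2}$.
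\end{abstract}

\maketitle

\section{Introduction}

In a partially dissipative hyperbolic system only some components of the unknown are damped. The others lose energy because transport couples them to the damped ones. In several space dimensions the strength of this coupling depends on the direction of propagation, and it may vanish in some directions. This article identifies the resulting decay law, with no assumption on the geometry of these directions or on the multiplicities of the characteristic speeds.

\subsection{The classical setting}
We consider
\begin{align}\label{eq:system}
\partial_t w+\sum_{j=1}^d A_j\partial_j w+Bw=0 \ \text{ in }(0,\infty)\times\R^d,\qquad w(0)=w_0\in L^2(\R^d;\C^n),
\end{align}
with real symmetric $n\times n$ matrices $A_j$. Throughout, the real matrix $B$ is \emph{partially dissipative}: there are a real orthogonal projection $P$ and $c_0>0$ with
\begin{align}\label{eq:B}
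B=PBP,\qquad \re\langle Bz,z\rangle\ge c_0|Pz|^2\quad\text{for all }z\in\C^n .
\end{align}
We do not require $B$ to be symmetric. With
\[
A(\xi):=\sum_{j=1}^d\xi_jA_j,\qquad M(\xi):=iA(\xi)+B,
\]
the solution is given by $\hat w(t,\xi)=e^{-tM(\xi)}\hat w_0(\xi)$.

The \emph{Shizuta--Kawashima condition} (SK) asks that for every $\omega\in\Sp$ no eigenvector of $A(\omega)$ lies in $\ker B$. Under this condition the solution is the sum of a part which decays exponentially in $L^2$ and a part which decays like a solution of the heat equation \cite{UKS,SK,BHN}. In particular, the energy $\|w(t)\|_{L^2}^2$ is $O(t^{-d/2})$ for data in $L^1\cap L^2$.

\subsection{Systems with degenerate directions}
Beauchard and Zuazua \cite{BZ} studied \eqref{eq:system} without (SK) by means of the \emph{Kalman matrix}
\[
\K(\xi):=\begin{pmatrix}B\\ BA(\xi)\\ \vdots\\ BA(\xi)^{n-1}\end{pmatrix}.
\]
Condition (SK) means that $\K(\omega)$ has rank $n$ in every direction. For $d\ge2$ this is a serious restriction. For instance, if $B$ has rank one, the rank drops on the zero set of a homogeneous polynomial of degree $n(n-1)/2$. Hence (SK) then always fails if this number is odd.

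It is shown in \cite{BZ} that full rank in one direction already forces all solutions to tend to zero in $L^2$. The same work gives a decomposition of the solution with algebraic rates when the degenerate frequencies form a union of linear subspaces and the dissipation is bounded below by a power of the distance to them. If there is only one undamped component, the degenerate frequencies form a subspace and this power is two. The case of a general system, whose degenerate set is an algebraic cone, is left open there. We formulate it as two questions.
\begin{itemize}
\item[(Q1)] What are the decay rate and the decomposition of solutions for an arbitrary system \eqref{eq:system}?
\item[(Q2)] Which degenerate sets and which rates occur? In particular, does the dissipation always vanish quadratically when the degenerate frequencies form a subspace?
\end{itemize}

\subsection{The exact decay law}\label{sec:main}
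We also allow the rank to be less than $n$ in all directions. Set
\[
r:=\max_{\xi\in\R^d}\rank\K(\xi),\qquad \D:=\{\omega\in\Sp:\ \rank\K(\omega)<r\}.
\]
The set $\D$ of \emph{degenerate directions} is algebraic and has measure zero, and (SK) reads $r=n$, $\D=\emptyset$. Let $\Pi(\xi)$ be the orthogonal projection onto $(\ker\K(\xi))^\perp$, and write
\[
w=\wcon+\wdis,\qquad \widehat{\wdis}:=\Pi\hat w .
\]
The two parts are orthogonal in $L^2$. The part $\wcon$ solves the undamped system and has constant energy, and it vanishes if $r=n$ (see Section \ref{sec:prelim}). If $r=\rank B$, then $\Pi=P$ and $\wdis$ decays exponentially by \eqref{eq:B}. We exclude this case and assume from now on that
\[
r>\rank B .
\]

The relevant quantity is the \emph{spectral gap}
\[
\sigma(\xi):=\min\{\re\lambda:\ \lambda\text{ is an eigenvalue of }M(\xi),\ \re\lambda>0\}.
\]

\begin{defi}[Decay index]\label{def:index}
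If $\D=\emptyset$, we set $(\alpha,k):=(\frac d2,0)$. Otherwise, $(\alpha,k)$ is the pair for which, with some $c>0$,
\[
\nu(\epsilon):=\mathcal H^{d-1}\big(\{\omega\in\Sp:\ \sigma(\omega)\le\epsilon\}\big)\sim c\,\epsilon^{\alpha}|\log\epsilon|^{k}\quad\text{as }\epsilon\to0 .
\]
In both cases we write $h(t):=(2+t)^{-\alpha}\log^k(2+t)$.
\end{defi}

Proposition \ref{prop:index} shows that this pair exists, that $\alpha$ is a positive rational number, and that $k$ is a non-negative integer.

Let $X^s$ be the space of data $w_0$ with continuous Fourier transform and
\[
\|w_0\|_{X^s}:=\sup_\xi\,(1+|\xi|)^s|\hat w_0(\xi)|<\infty .
\]
For integer $s$ it contains $W^{s,1}(\R^d)$. Our first two results answer (Q1).

\begin{thm}[Exact asymptotics]\label{thm:main}
There is a non-zero Radon measure $\mu$ on $\R^d$, with values in the positive semidefinite Hermitian matrices and supported in the cone $\{0\}\cup\{\rho\omega:\rho>0,\ \omega\in\D\}$, with the following property. For $s>\frac d2$ and $w_0\in X^s$,
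\begin{align}\label{eq:upper}
\|\wdis(t)\|_{L^2}^2\le C_s\,h(t)\,\|w_0\|_{X^s}^2\quad\text{for all }t\ge0,
\end{align}
and
\begin{align}\label{eq:limit}
\lim_{t\to\infty}\frac{t^{\alpha}}{(\log t)^k}\,\|\wdis(t)\|_{L^2}^2=\int_{\R^d}\langle d\mu(\xi)\,\hat w_0(\xi),\hat w_0(\xi)\rangle .
\end{align}
The limit is positive for all $w_0$ outside a proper closed subspace of $X^s$. It is positive for at least one of the data $e^{-|x|^2}e_1,\dots,e^{-|x|^2}e_n$.
\end{thm}

\begin{thm}[Decomposition]\label{thm:dec}
Let $\Gamma\subset\Sp$ be an open set containing $\D$. Write $\wdis=w_1+w_2+w_3+w_4$, where $\hat w_1,\hat w_2$ are the parts with $\xi/|\xi|\notin\Gamma$ and $\hat w_3,\hat w_4$ those with $\xi/|\xi|\in\Gamma$, and where $|\xi|>1$ for $w_1,w_3$ and $|\xi|\le1$ for $w_2,w_4$. Then, for $s>\frac d2$,
\begin{align*}
\|w_1(t)\|_{L^2}&\le Ce^{-ct}\|w_0\|_{L^2}, &
\|w_2(t)\|_{L^\infty}&\le C(1+t)^{-d/2}\|w_0\|_{L^1},\\
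\|w_3(t)\|_{L^2}&\le Ch(t)^{1/2}\|w_0\|_{X^s}, &
\|w_4(t)\|_{L^\infty}&\le Ch(t)\|w_0\|_{L^1}.
\end{align*}
Moreover, $\|\wdis(t)\|_{L^\infty}\le Ch(t)\|w_0\|_{X^s}$ for $s>d$.
\end{thm}

By Theorem \ref{thm:main} the rate in \eqref{eq:upper} is optimal for every system, including the power of the logarithm. We do not claim optimality of the $L^\infty$ bounds, which dispersion may improve. When $\D\ne\emptyset$, the index depends on the symbol only through its restriction to the unit sphere. For systems with $r=n$ and characteristics of constant multiplicity it can be read off from the eigenvectors of $A(\omega)$, see Proposition \ref{prop:const}.

\subsection{The range of possible laws}
The next two results answer (Q2).

\begin{thm}[Restrictions]\label{thm:restr}
Assume that $\D\neq\emptyset$, and let $\kappa$ be its codimension in $\Sp$. Then
\begin{align}\label{eq:range}
\frac1{r(r-1)}\le\alpha\le\frac\kappa2\le\frac{d-1}2 .
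\end{align}
If $d=2$, then $k=0$ and $\alpha=\frac1{2L}$ for a positive integer $L$.
\end{thm}

\begin{thm}[Realization]\label{thm:real}
Let $d\ge2$. All of the following systems can be chosen with $r=n$ and with $B$ an orthogonal projection.
\begin{enumerate}
\item[(i)] For every non-zero homogeneous polynomial map $F:\R^d\to\R^l$ of positive degree there is a system with $\D=\{F=0\}\cap\Sp$ and $\sigma(\omega)\asymp|F(\omega)|^2$ on $\Sp\setminus\D$.
\item[(ii)] Every pair $(\alpha,k)$, with $\alpha>0$ rational and $k\geq 0$ an integer, is the decay index of a system, provided that $d$ is large enough.
\item[(iii)] For every $n\ge2$ there is an $n\times n$ system with $\alpha\le 9/n^2$.
\end{enumerate}
\end{thm}

We draw three consequences. First, for $r=n$ the condition (SK) is necessary for decay at the rate of the heat equation, and no exponent $\alpha$ lies strictly between $\frac{d-1}2$ and $\frac d2$. Second, the complete list of $L^2$ decay rates in the plane is
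\[
t^{-1/2}\qquad\text{and}\qquad t^{-1/(4L)},\quad L=1,2,3,\dots
\]
The latter rates are obtained from $F(\xi)=\xi_2^L$. All of these systems have the same degenerate line, so the last question in (Q2) has a negative answer. The acoustic system with a suitable friction is already a counterexample (Example \ref{ex:acoustic}). Third, the smallest exponent among $n\times n$ systems in a given dimension $d\geq 2$ lies between $\frac1{n(n-1)}$ and $\frac9{n^2}$.

\subsection{Relation to the literature}
Condition (SK) underlies much of the theory of small solutions of dissipative balance laws \cite{HN,Y,BHN}. A class of nonlinear systems which violate it is treated in \cite{MN}. Non-symmetric relaxation outside the class \eqref{eq:B} leads to a loss of regularity \cite{UDK}. Recent developments of the method of \cite{BZ} include \cite{CSZ,CLSZ}, which concern one space dimension, where $\D$ is empty.

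The closest work to ours is \cite{BZ}, whose estimate in terms of the Kalman matrix corresponds to Lemma \ref{lem:kalman} below. We use that estimate only as an a priori bound and work with $\sigma$ itself. For anisotropic thermoelasticity in two dimensions, Reissig and Wirth \cite{RW} showed that decay rates depend on the vanishing order of certain coupling functions on the circle. Power-logarithmic asymptotics are classical for scalar Laplace integrals with analytic phase \cite{AGV}. They do not apply directly here, since the eigenvalues of $M(\xi)$ may collide and its eigenprojections may be unbounded. We avoid diagonalization by taking the Laplace transform of the energy in time, which has a semialgebraic integrand.

\subsection{Outline of the article}
Section \ref{sec:prelim} fixes notation and states the results that we quote. Section \ref{sec:symbol} contains the estimates for the symbol. Theorems \ref{thm:main}--\ref{thm:restr} are proved in Section \ref{sec:decay}, and Theorem \ref{thm:real} in Section \ref{sec:constr}.

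\section{Notation and Preliminaries}\label{sec:prelim}

Constants $c,C>0$ may depend on the system and on fixed parameters such as $s$ and $\Gamma$, but never on $t$, $\xi$ or the datum. We write $f\asymp g$ if $cg\le f\le Cg$, and $f\sim g$ if $f/g\to1$. The Fourier transform is unitary on $L^2$. For matrices, $\|\cdot\|$ is the operator norm and $|\cdot|$ the Hilbert--Schmidt norm.

\subsection{The undamped subspace}
Let $U(\xi):=\ker\K(\xi)\subset\C^n$ and $V(\xi):=U(\xi)^\perp$. These spaces do not change if $\xi$ is multiplied by a non-zero number. By the Cayley--Hamilton theorem, $U(\xi)$ is the largest $A(\xi)$-invariant subspace of $\ker B=\ker B^*=\ker P$. Hence $U(\xi)$ and $V(\xi)$ are invariant under $A(\xi)$, $B$, $B^*$ and $P$. In particular $\Pi(\xi)$ commutes with $M(\xi)$, and $M(\xi)=iA(\xi)$ on $U(\xi)$. This gives the properties of $\wcon$ stated above.

If $M(\xi)z=\lambda z$ and $|z|=1$, then
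\begin{align}\label{eq:eig}
\re\lambda=\re\langle Bz,z\rangle\ge c_0|Pz|^2 .
\end{align}
If $\re\lambda=0$, it follows that $z$ is an eigenvector of $A(\xi)$ in $\ker B$, so that $z\in U(\xi)$. Thus $M(\xi)$ has exactly $n-\rank\K(\xi)$ eigenvalues on the imaginary axis, counted with multiplicity, and $\sigma(\xi)$ is the smallest real part of an eigenvalue on $V(\xi)$.

By the Tarski--Seidenberg theorem, $\sigma$ and $\Pi$ are semialgebraic functions. We refer to \cite{BCR} for the basic properties of such functions.

\subsection{Quoted results}
We use the following four results.

\begin{prop}[{Comte--Lion--Rolin \cite{CLR}}]\label{prop:CLR}
Let $Y\subset(0,1)\times\R^N$ be semialgebraic, with fibres $Y_\epsilon$ of finite Lebesgue measure. Then either $|Y_\epsilon|=0$ for all small $\epsilon$, or $|Y_\epsilon|\sim c\,\epsilon^a|\log\epsilon|^l$ as $\epsilon\to0$, with $c>0$, $a\in\mathbb Q$ and an integer $l\ge0$.
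\end{prop}

The theorem in \cite{CLR} states that $|Y_\epsilon|$ is a polynomial in globally subanalytic functions of $\epsilon$ and their logarithms. Such functions have convergent Puiseux expansions at $0$. Hence $|Y_\epsilon|$ is a polynomial in $\log\epsilon$ with Puiseux series as coefficients, which gives the above form.

\begin{prop}[{Karamata, \cite[Theorems 1.7.1 and 1.7.2]{BGT}}]\label{prop:Kar}
Let $e:[0,\infty)\to[0,\infty)$ be non-increasing, let $j>a>0$, and let $l\ge0$. If
\[
\lambda^{j-a}|\log\lambda|^{-l}\int_0^\infty t^{j-1}e^{-\lambda t}e(t)\,dt\to\gamma\in[0,\infty)\quad\text{as }\lambda\to0,
\]
then $t^a(\log t)^{-l}e(t)\to\gamma/\Gamma(j-a)$ as $t\to\infty$.
\end{prop}

Here the Tauberian theorem is applied to $\int_0^t\tau^{j-1}e(\tau)\,d\tau$, and the monotone density theorem is applied in the variable $t^j$.

\begin{prop}[{Remez inequality, \cite{BG}}]\label{prop:Remez}
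If $q$ is a real polynomial on $\R^d$ of degree $N\ge1$, then $|\{|\xi|\le1:\ |q(\xi)|\le\epsilon\}|\le C_q\,\epsilon^{1/N}$ for all $\epsilon>0$.
\end{prop}

\begin{prop}[{Helton--Vinnikov, \cite{HV,LPR}}]\label{prop:HV}
Let $f(\tau,\xi_1,\xi_2)$ be a real form of degree $m$ which is monic in $\tau$ and has only real roots $\tau$ for each $(\xi_1,\xi_2)\in\R^2$. Then $f=\det(\tau I-\xi_1A_1-\xi_2A_2)$ for some real symmetric $m\times m$ matrices $A_1,A_2$.
\end{prop}

The last result is needed only for Theorem \ref{thm:real}(iii).

\section{Estimates for the Symbol}\label{sec:symbol}

\subsection{Reduction to the spectral gap on the sphere}
Although $M(\xi)$ is in general not normal, its spectral gap controls the semigroup uniformly in $\xi$. The proof rescales a triangular form, a device familiar from the Kreiss matrix theorem.

\begin{lem}\label{lem:gap}
For all $\xi\in\R^d$ and $t\ge0$,
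\[
e^{-t\sigma(\xi)}\le\|e^{-tM(\xi)}\Pi(\xi)\|\le(2n)^ne^{-t\sigma(\xi)/2}.
\]
\end{lem}

\begin{proof}
The lower bound follows by testing with an eigenvector. For the upper bound, choose an orthonormal basis of $V(\xi)$ in which the restriction $M$ of $M(\xi)$ is upper triangular. Put $s_j:=\re M_{jj}\ge\sigma(\xi)$. Since $M+M^*\ge0$, we have $|M_{ij}|\le2\sqrt{s_is_j}$ for $i<j$. Let $\vartheta:=\frac1{2n}$ and $S:=\operatorname{diag}(\vartheta,\vartheta^2,\dots)$. The entries of $S^{-1}MS$ are $\vartheta^{j-i}M_{ij}$, and therefore
\[
\re\langle S^{-1}MSz,z\rangle\ge\sum_js_j|z_j|^2-\vartheta\sum_{i<j}\big(s_i|z_i|^2+s_j|z_j|^2\big)\ge\frac{\sigma(\xi)}2|z|^2 .
\]
Hence $\|e^{-tM}\|\le\|S\|\,\|S^{-1}\|\,e^{-t\sigma(\xi)/2}$.
\end{proof}

Next we compare frequencies on the same ray. The constants must be uniform as the ray approaches $\D$.

\begin{lem}\label{lem:ray}
For all $\omega\in\Sp$ and $\rho>0$,
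\[
c\min\{1,\rho^2\}\,\sigma(\omega)\le\sigma(\rho\omega)\le C\max\{1,\rho^2\}\,\sigma(\omega).
\]
\end{lem}

\begin{proof}
We restrict all matrices to $V:=V(\omega)=V(\rho\omega)$ and write $A=A(\omega)$. On the real space of Hermitian operators on $V$, with inner product $(X,Y):=\tr(XY)$, consider
\[
\mathcal AX:=i(XA-AX),\qquad\mathcal BX:=B^*X+XB .
\]
The operator $\mathcal A$ is skew-adjoint. Since $(\mathcal BX,Y)=2\re\tr\big((PX)^*B\,PY\big)$, assumption \eqref{eq:B} yields
\begin{align}\label{eq:sector}
(\mathcal BX,X)\ge2c_0|PX|^2,\qquad|(\mathcal BX,Y)|\le2\|B\|\,|PX|\,|PY| .
\end{align}
Define
\[
X_\rho:=\int_0^\infty e^{-tM(\rho\omega)^*}e^{-tM(\rho\omega)}\,dt,\qquad T_\rho:=\tr X_\rho .
\]
Then $(\rho\mathcal A+\mathcal B)X_\rho=I$. By Lemma \ref{lem:gap},
\begin{align}\label{eq:T}
T_\rho\asymp\sigma(\rho\omega)^{-1},
\end{align}
with constants depending only on $n$. Testing the equation for $X_\rho$ with $X_\rho$ gives $T_\rho\ge2c_0|PX_\rho|^2$.

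Now test the equation for $X_1$ with $\rho X_\rho$, test the equation for $X_\rho$ with $X_1$, and add. The terms containing $\mathcal A$ cancel, so that by \eqref{eq:sector}
\[
\rho T_\rho+T_1=\rho(\mathcal BX_1,X_\rho)+(\mathcal BX_\rho,X_1)\le C(1+\rho)\sqrt{T_1T_\rho}.
\]
Both terms on the left are positive. Hence $T_\rho\le C(1+\rho^{-1})^2T_1$ and $T_1\le C(1+\rho)^2T_\rho$. The claim follows from \eqref{eq:T}.
\end{proof}

\subsection{Behaviour near degenerate directions}
Let $s_r(\omega)$ be the $r$-th largest singular value of $\K(\omega)$. It is continuous on $\Sp$ and vanishes exactly on $\D$.

\begin{lem}\label{lem:kalman}
We have $\sigma(\omega)\ge c\,s_r(\omega)^2$ on $\Sp$. Consequently, $\sigma(\omega)\ge c\,q(\omega)^2$ for every $r\times r$ minor $q$ of $\K$. Moreover, for every compact $K\subset\Sp\setminus\D$,
\begin{align}\label{eq:good}
\sigma(\rho\omega)\ge c_K\min\{1,\rho^2\}\quad\text{for }\omega\in K,\ \rho>0 .
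\end{align}
\end{lem}

\begin{proof}
We may assume that $\omega\notin\D$. Let $z\in V(\omega)$ be a unit eigenvector of $M(\omega)$ whose eigenvalue $\lambda$ has real part $\sigma(\omega)$. By \eqref{eq:eig}, $|Bz|^2\le C\sigma(\omega)$. Since $A(\omega)z=-i\lambda z+iBz$ and $|\lambda|\le C$, induction gives
\[
|A(\omega)^jz-(-i\lambda)^jz|\le C|Bz|\quad\text{for }j<n .
\]
Therefore $s_r(\omega)\le|\K(\omega)z|\le C|Bz|\le C\sigma(\omega)^{1/2}$. The second claim follows from $|q|\le\|\K\|^{r-1}s_r$, and the third from Lemma \ref{lem:ray}.
\end{proof}

In the opposite direction, the gap vanishes at least quadratically along each set on which the rank is constant and less than $r$.

\begin{lem}\label{lem:quad}
Let $\xi_0\in\R^d$ with $r_0:=\rank\K(\xi_0)<r$, and let $Z:=\{\xi:\rank\K(\xi)=r_0\}$. Then $\sigma(\xi)\le C_{\xi_0}\dist(\xi,Z)^2$ for all $\xi$ near $\xi_0$ with $\rank\K(\xi)=r$.
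\end{lem}

\begin{proof}
For $\xi$ near $\xi_0$, exactly $n-r_0$ eigenvalues of $M(\xi)$ have real part less than $\sigma(\xi_0)/2$. Let $Q(\xi)$ be the associated Riesz projection. The sum of their real parts, $g(\xi):=\re\tr(M(\xi)Q(\xi))$, is smooth and non-negative. On $Z$ all of these eigenvalues are imaginary. Thus $g$ and $\nabla g$ vanish there, and $g\le C\dist(\cdot,Z)^2$ near $\xi_0$. If $\rank\K(\xi)=r$, only $n-r<n-r_0$ eigenvalues are imaginary. Hence one of the above eigenvalues has positive real part, and $\sigma(\xi)\le g(\xi)$.
\end{proof}

Further upper bounds come from approximate eigenvectors. Here we compare the damped and the undamped evolution, in the spirit of Haraux \cite{Har}.

\begin{lem}\label{lem:quasi}
For every unit vector $z\in V(\xi)$ and every $\tau\in\R$,
\[
\sigma(\xi)\le C\big(|Pz|^2+|(A(\xi)-\tau)z|\big).
\]
\end{lem}

\begin{proof}
Let $\eta$ denote the bracket on the right. It is positive, because $z\notin U(\xi)$. Put $y(t):=e^{-i\tau t}z$ and $u(t):=e^{-tM(\xi)}z-y(t)$. Then $|u|\le2$, $u(0)=0$ and
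\[
u'=-M(\xi)u-By-i(A(\xi)-\tau)y .
\]
By \eqref{eq:B},
\[
\frac12\frac{d}{dt}|u|^2\le-c_0|Pu|^2+\|B\|\,|Pz|\,|Pu|+2|(A(\xi)-\tau)z|\le C\eta .
\]
Hence $|e^{-tM(\xi)}z|\ge\frac12$ at the time $t=c/\eta$. Lemma \ref{lem:gap} then gives $t\sigma(\xi)\le C$.
\end{proof}

\subsection{Characteristics of constant multiplicity}
Without crossings of characteristic speeds, the gap has a simple description.

\begin{prop}\label{prop:const}
Let $r=n$, and assume that the number of distinct eigenvalues of $A(\omega)$ is constant on $\Sp$. Then, on $\Sp\setminus\D$,
\[
\sigma(\omega)\asymp\min\{|Pz|^2:\ z\text{ is a unit eigenvector of }A(\omega)\}.
\]
\end{prop}

\begin{proof}
The upper bound for $\sigma=\sigma(\omega)$ is Lemma \ref{lem:quasi}. For the lower bound we may assume that $\sigma$ is small. Let $M(\omega)z=(\sigma+i\tau)z$ with $|z|=1$. By \eqref{eq:eig}, both $|Pz|$ and $|(A(\omega)-\tau)z|$ are at most $C\sqrt\sigma$. The distinct eigenvalues of $A(\omega)$ are uniformly separated. Hence the projection $z'$ of $z$ onto the eigenspace of an eigenvalue closest to $\tau$ satisfies $|z-z'|\le C\sqrt\sigma$. It follows that $|z'|\ge\frac12$ and $|Pz'|^2\le C\sigma$.
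\end{proof}

\begin{example}\label{ex:acoustic}
Consider the planar acoustic system with friction acting on $p+v_1$,
\[
\partial_tp+\di v=-(p+v_1),\qquad\partial_tv+\nabla p=-(p+v_1)e_1 .
\]
Here $n=3$ and $B=b\otimes b$ with $b=(1,1,0)$. For $\omega=(\cos\theta,\sin\theta)$ the speeds are $\pm1$ and $0$, with eigenvectors $(1,\pm\cos\theta,\pm\sin\theta)$ and $(0,-\sin\theta,\cos\theta)$. Their products with $b$ are $1\pm\cos\theta$ and $-\sin\theta$. Hence $\D=\{\pm e_1\}$ and $\sigma(\omega)\asymp\sin^4\theta$ outside $\D$, so that $(\alpha,k)=(\frac14,0)$. By Theorem \ref{thm:main}, the $L^2$ norm of a generic solution decays exactly like $t^{-1/8}$. Quadratic vanishing would have given $t^{-1/4}$.
\end{example}

\section{The Decay Laws}\label{sec:decay}

\subsection{The decay index}
We first justify Definition \ref{def:index}.

\begin{prop}\label{prop:index}
Let $\D\ne\emptyset$. Then $\nu(\epsilon)\sim c\,\epsilon^\alpha|\log\epsilon|^k$ with $c>0$, $\alpha\in\mathbb Q$ and an integer $k\ge0$, and \eqref{eq:range} holds.
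\end{prop}

\begin{proof}
\emph{Step 1: Existence and the upper bound.} The set $\D$ is a finite union of semialgebraic sets on which $\rank\K$ is constant. One of them has dimension $d-1-\kappa$, and hence contains a smooth submanifold of this dimension. Apply Lemma \ref{lem:quad} at a point of this submanifold. Since $\D$ is a null set, we obtain $\nu(\epsilon)\ge c\,\epsilon^{\kappa/2}$ for small $\epsilon$. Proposition \ref{prop:CLR}, applied to
\[
Y_\epsilon:=\{\xi:\ 0<|\xi|\le1,\ \sigma(\xi/|\xi|)\le\epsilon\},\qquad|Y_\epsilon|=\nu(\epsilon)/d,
\]
now yields the asymptotics, with $\alpha\le\kappa/2$.

\emph{Step 2: The lower bound.} Fix $\omega_*\notin\D$. The span of the rows of the first $j$ blocks of $\K(\omega_*)$ increases strictly with $j$ until it has dimension $r$. We can therefore select $r$ independent rows such that the $i$-th one belongs to a block $BA(\omega_*)^j$ with $j\le i-1$. A suitable minor $q$ formed from these rows is a non-zero homogeneous polynomial of degree $N\le r(r-1)/2$. Since $q$ vanishes on $\D$, we have $N\ge1$. By Lemma \ref{lem:kalman}, $|q|\le C\sqrt\epsilon$ on $Y_\epsilon$. Proposition \ref{prop:Remez} gives $\nu(\epsilon)\le C\epsilon^{1/(2N)}$, and so $\alpha\ge\frac1{r(r-1)}$.
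\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:restr}]
It remains to treat $d=2$, where $\D$ is finite. Let $R(\omega)$ be the matrix formed by the $r$ rows selected above. Outside a finite subset of the circle, $\Pi=R^T(RR^T)^{-1}R$ is a rational function of $\omega$. The matrix $\tilde M:=M+I-\Pi$ has its spectrum in the open right half-plane. Hence $X:=\int_0^\infty e^{-tM^*}\Pi e^{-tM}dt$ is the unique solution of
\[
\tilde M^*X+X\tilde M=\Pi .
\]
By Cramer's rule, $T:=\tr X$ agrees outside a finite set with a rational function of $\omega=(\cos\theta,\sin\theta)$. It is positive, so its poles in $\theta$ have even orders $2L_i$.

By \eqref{eq:T} we have $\sigma\asymp1/T$. Lemmas \ref{lem:kalman} and \ref{lem:quad} show that the poles $\theta_i$ are exactly the points of $\D$. Thus $\sigma\asymp|\theta-\theta_i|^{2L_i}$ in a punctured neighbourhood of $\theta_i$, and $\sigma\ge c$ away from $\D$. Consequently $\nu(\epsilon)\asymp\epsilon^{1/(2L)}$ for small $\epsilon$, with $L=\max_iL_i$.
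\end{proof}

\begin{rmk}
Lemma \ref{lem:kalman} and the \L ojasiewicz inequality \cite{BCR} give $\sigma(\omega)\ge c\dist(\omega,\D)^\ell$ for some $\ell$, whenever $\D\neq\emptyset$. A bound of this type is thus always available, but it need not give the exact rate. For $d=3$ and $F(\xi)=\xi_1\xi_2$ in Theorem \ref{thm:real}(i), the best exponent is $\ell=4$. It only yields $\alpha\ge\frac14$, whereas $(\alpha,k)=(\frac12,1)$.
\end{rmk}

\subsection{Two-sided bounds}
We now pass from the sphere to all frequencies. The inequality $2\alpha\le d-1$ ensures that low frequencies do not change the rate when $\D\ne\emptyset$.

\begin{prop}\label{prop:int}
Let $b>0$ and $\beta>d$. For all $t\ge0$ and $R\ge1$,
\[
\int_{|\xi|\le2}e^{-bt\sigma(\xi)}\,d\xi\asymp h(t),\qquad\int_{|\xi|\ge R}|\xi|^{-\beta}e^{-bt\sigma(\xi)}\,d\xi\le CR^{d-\beta}h(t),
\]
with constants independent of $t$ and $R$.
\end{prop}

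\begin{proof}
Suppose first that $\D=\emptyset$. Then \eqref{eq:good} holds with $K=\Sp$, which gives both upper bounds. Since $\rank\K(0)=\rank B<r$, Lemma \ref{lem:quad} yields $\sigma(\xi)\le C|\xi|^2$ for small $\xi\ne0$. This gives the lower bound.

Now let $\D\ne\emptyset$. We have $h(\theta t)\le\theta^{-\alpha}h(t)$ for $0<\theta\le1$, and $h(at)\asymp h(t)$ for each fixed $a>0$. By Proposition \ref{prop:index} and the monotonicity of $\nu$, we have $\nu(\epsilon)\asymp h(1/\epsilon)$ for all $\epsilon>0$. For $t>0$ write
\[
J(t):=\int_{\Sp}e^{-t\sigma(\omega)}\,d\omega=\int_0^\infty e^{-u}\nu(u/t)\,du .
\]
Then $J(t)\ge e^{-1}\nu(1/t)$, while $\nu(u/t)\le C(1+u)^\alpha h(t)$. Hence $J\asymp h$. By Lemma \ref{lem:ray},
\[
\int_{\Sp}e^{-bt\sigma(\rho\omega)}\,d\omega\le J\big(cbt\min\{1,\rho^2\}\big)\le C\max\{1,\rho^{-2\alpha}\}\,h(t).
\]
For $1\le\rho\le2$ the left-hand side is also at least $J(Cbt)\ge c\,h(t)$. We integrate in polar coordinates, noting that $\rho^{d-1-2\alpha}$ is bounded on $(0,1)$ by \eqref{eq:range}.
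\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec} and of \eqref{eq:upper}]
By Lemma \ref{lem:gap},
\[
|\widehat{\wdis}(t,\xi)|\le Ce^{-t\sigma(\xi)/2}|\hat w_0(\xi)| .
\]
We use Plancherel's identity for the $L^2$ norms, and we bound the $L^\infty$ norms by the $L^1$ norms of the Fourier transforms. The estimates for $w_1$ and $w_2$ then follow from \eqref{eq:good} with $K=\Sp\setminus\Gamma$. The others follow from Proposition \ref{prop:int}, with $(b,\beta)=(1,2s)$ for the $L^2$ bounds and $b=\frac12$ for the $L^\infty$ bounds. For the last estimate of Theorem \ref{thm:dec} we take $\beta=s$.
\end{proof}

\subsection{Existence of the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define
\[
G_t(\xi):=e^{-tM(\xi)^*}\Pi(\xi)e^{-tM(\xi)},\qquad\mu_t:=h(t)^{-1}G_t(\xi)\,d\xi .
\]
Then $h(t)^{-1}\|\wdis(t)\|_{L^2}^2=\int\langle d\mu_t\,\hat w_0,\hat w_0\rangle$. Lemma \ref{lem:gap} gives $e^{-2t\sigma}\le\tr G_t\le Ce^{-t\sigma}$. By Proposition \ref{prop:int}, uniformly in $t$,
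\begin{align}\label{eq:mass}
\tr\mu_t(\{|\xi|\le2\})\asymp1,\qquad\int_{|\xi|\ge R}|\xi|^{-2s}\,d\tr\mu_t\le CR^{d-2s}\quad(R\ge1).
\end{align}

\emph{Step 1: Polynomial test functions.} Fix $R\ge1$ and a polynomial map $\varphi:\R^d\to\C^n$. The function
\[
e(t):=\int_{|\xi|\le R}\langle G_t\varphi,\varphi\rangle\,d\xi=\int_{|\xi|\le R}|e^{-tM}\Pi\varphi|^2\,d\xi
\]
is non-negative and non-increasing, and $e\le Ch$ by \eqref{eq:mass}. We claim that $e(t)/h(t)$ converges.

Let $\mathcal L_\xi X:=M(\xi)^*X+XM(\xi)$. Then $G_t(\xi)=e^{-t\mathcal L_\xi}\Pi(\xi)$, and $e^{-t\mathcal L_\xi}$ is a contraction. For an integer $j>\alpha$ and $\lambda>0$, Fubini's theorem gives
\[
\Phi(\lambda):=\int_0^\infty t^{j-1}e^{-\lambda t}e(t)\,dt=(j-1)!\int_{|\xi|\le R}\big\langle\big[(\lambda+\mathcal L_\xi)^{-j}\Pi(\xi)\big]\varphi(\xi),\varphi(\xi)\big\rangle\,d\xi .
\]
The last integrand is a non-negative semialgebraic function of $(\lambda,\xi)$. We apply Proposition \ref{prop:CLR} to its subgraph. Either $\Phi$ vanishes for small $\lambda$, or $\Phi(\lambda)\sim c\lambda^a|\log\lambda|^l$ for some $a$ and $l$.

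On the other hand, $e\le Ch$ and $j>\alpha$ imply that $\lambda^{j-\alpha}|\log\lambda|^{-k}\Phi(\lambda)$ is bounded as $\lambda\to0$. A bounded function which is asymptotic to a multiple of $\lambda^{a'}|\log\lambda|^{l'}$ has a finite limit. Proposition \ref{prop:Kar} now proves the claim.

\emph{Step 2: The limiting measure.} By \eqref{eq:mass}, the measures $\mu_t$ are uniformly bounded on each ball. By the Weierstrass theorem, the convergence in Step 1 extends to all continuous $\varphi$. By polarization, $\int g\,d\mu_t$ converges for all $g\in C_c(\R^d)$. Thus $\mu_t$ converges vaguely to a Radon measure $\mu$ with positive semidefinite values.

The first bound in \eqref{eq:mass} shows that $\mu\ne0$. On a compact set disjoint from the cone in the statement, $\sigma$ is bounded below by \eqref{eq:good}. There $\mu_t$ tends to zero exponentially, which proves the claim on the support.

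\emph{Step 3: Conclusion.} For $w_0\in X^s$, the second bound in \eqref{eq:mass} shows that the contribution of $|\xi|\ge R$ is $O(R^{d-2s})$, uniformly in $t$. Together with vague convergence, this proves \eqref{eq:limit}.

The limit is a non-negative quadratic form on $X^s$, and it is bounded by \eqref{eq:upper}. Its null set is therefore a closed subspace. The sum of its values at the data $e^{-|x|^2}e_i$ is the integral of a positive function against $\tr\mu\neq0$, and hence is positive.
\end{proof}

\section{Constructions}\label{sec:constr}

\subsection{Prescribing the gap on the sphere}
We use damped wave systems built from a first order operator on tensor fields.

\begin{proof}[Proof of Theorem \ref{thm:real}(i)]
Let $m$ be the degree of $F$ and $W:=(\R^d)^{\otimes m}$. Choose a linear map $\tilde F:W\to\R^l$ with $\tilde F(\xi^{\otimes m})=F(\xi)$. Let $L_j(\xi)$ act on $W$ by the map $y\mapsto\xi\wedge y$ in the $j$-th factor, and set
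\[
L(\xi)u:=\big(L_1(\xi)u,\dots,L_m(\xi)u,\ \xi\otimes\tilde Fu\big).
\]
This map depends linearly on $\xi$.

Fix $\omega\in\Sp$, and let $\pi_j$ be the orthogonal projection onto $\R\omega$ in the $j$-th factor. Then $|L_j(\omega)u|=|(I-\pi_j)u|$. The $\pi_j$ commute, so $\sum_j(I-\pi_j)\ge I-\pi_1\cdots\pi_m$. Writing $u=\beta\,\omega^{\otimes m}+u^\perp$ with $u^\perp\perp\omega^{\otimes m}$, we obtain
\[
|L(\omega)u|^2\ge|u^\perp|^2+|\tilde Fu|^2,\qquad|\beta|\,|F(\omega)|\le|\tilde Fu|+C|u^\perp| .
\]
Hence $|F(\omega)|\,|u|\le C|L(\omega)u|$. Since also $|L(\omega)\omega^{\otimes m}|=|F(\omega)|$, the smallest singular value of $L(\omega)$ is comparable to $|F(\omega)|$.

Now define
\[
A(\xi):=\begin{pmatrix}0&L(\xi)^T\\L(\xi)&0\end{pmatrix},\qquad B:=\begin{pmatrix}0&0\\0&I\end{pmatrix}.
\]
If $F(\omega)=0$, then $(\omega^{\otimes m},0)\in U(\omega)$. If $F(\omega)\ne0$, then $L(\omega)$ is injective. Its singular value decomposition splits $M(\omega)$ into an identity block and the blocks
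\[
\begin{pmatrix}0&i\varsigma\\i\varsigma&1\end{pmatrix},
\]
one for each singular value $\varsigma>0$. Such a block has the eigenvalues $\frac12(1\pm\sqrt{1-4\varsigma^2})$, whose smaller real part is comparable to $\min\{1,\varsigma^2\}$. Thus $U(\omega)=\{0\}$ and $\sigma(\omega)\asymp|F(\omega)|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}(ii)]
Write $\alpha=p/q$ with positive integers $p,q$, and let $d>2p(k+1)$. Group the first $2p(k+1)$ coordinates into vectors $\xi^{(0)},\dots,\xi^{(k)}\in\R^{2p}$. We apply (i) to
\[
F(\xi):=(\xi^{(0)})^{\otimes q}\otimes\dots\otimes(\xi^{(k)})^{\otimes q}.
\]
With $y_i:=|\xi^{(i)}|^{2p}$, the inequality $|F|^2\le\epsilon$ reads $y_0\cdots y_k\le\epsilon^\alpha$. Lebesgue measure in $\xi^{(i)}$ is mapped to a multiple of Lebesgue measure in $y_i$. Hence, in any fixed ball about the origin of $\R^d$ or $\R^{d-1}$, this set has measure comparable to $\epsilon^\alpha|\log\epsilon|^k$ for small $\epsilon$.

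By homogeneity, the estimate in $\R^d$ bounds $\nu$ from above. The estimate in $\R^{d-1}$ bounds $\nu$ from below, since $\xi_1,\dots,\xi_{d-1}$ are coordinates on the sphere near $e_d$.
\end{proof}

\subsection{Slow decay with few components}
The previous systems are large compared to the order of vanishing of $\sigma$. To reach an order comparable to $n^2$, we couple two systems which have characteristic speeds in very high contact.

\begin{proof}[Proof of Theorem \ref{thm:real}(iii)]
Let $m:=\lfloor n/2\rfloor$ and $N:=\frac12m(m+3)-1$. Then $N\ge\max\{1,n^2/9\}$.

\emph{Step 1: Two hyperbolic polynomials.} Call a real form $f(\tau,\xi_1,\xi_2)$ of degree $m$, monic in $\tau$, strictly hyperbolic if it has $m$ distinct real roots for each $(\xi_1,\xi_2)\ne0$. Such forms make up an open set of monic forms. This set contains $\tau^{m-2\lfloor m/2\rfloor}\prod_{1\le j\le m/2}(\tau^2-j\xi_1^2-j\xi_2^2)$. Since irreducible ternary forms are dense, we may fix an irreducible strictly hyperbolic $f$. Let $\lambda(\theta)$ be an analytic root of $f(\cdot,1,\theta)$ near $\theta=0$.

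The forms of degree $m$ without the monomial $\tau^m$ make up a space of dimension $N+1$. It therefore contains some $g\neq0$ with
\[
g(\lambda(\theta),1,\theta)=O(\theta^N).
\]
For small $\delta>0$ the form $\tilde f:=f+\delta g$ is strictly hyperbolic. It is coprime to $f$, because $f$ is irreducible and $\tilde f\ne f$. Since $\tilde f(\lambda(\theta),1,\theta)=O(\theta^N)$ and the roots of $\tilde f$ are simple, $\tilde f(\cdot,1,\theta)$ has a root $\tilde\lambda(\theta)=\lambda(\theta)+O(\theta^N)$.

\emph{Step 2: The system.} By Proposition \ref{prop:HV}, $f$ and $\tilde f$ are the characteristic polynomials of real symmetric pencils $A'(\xi_1,\xi_2)$ and $A''(\xi_1,\xi_2)$. Let $A(\xi):=A'(\xi_1,\xi_2)\oplus A''(\xi_1,\xi_2)$. By coprimality there is a direction in which $A$ has $2m$ distinct eigenvalues. Choose a unit vector $b\in\R^{2m}$ which is not orthogonal to any eigenvector in this direction, and set $B:=b\otimes b$. If $n$ is odd, add the decoupled equation $\partial_tw_n+w_n=0$. The resulting system has size $n$ and satisfies $r=n>\rank B$.

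\emph{Step 3: The gap.} Let $\omega\in\Sp$ be close to $e_1$ and $\theta:=\omega_2/\omega_1$. The matrix $A(\omega)$ has two orthogonal eigenvectors with eigenvalues $\omega_1\lambda(\theta)$ and $\omega_1\tilde\lambda(\theta)$. Their span contains a unit vector $z\perp b$, and
\[
Pz=0,\qquad|(A(\omega)-\omega_1\lambda(\theta))z|\le C|\omega_2|^N .
\]
Taking $\omega=e_1$ shows that $\D\neq\emptyset$. For $\omega\notin\D$, Lemma \ref{lem:quasi} gives $\sigma(\omega)\le C|\omega_2|^N$. Hence $\nu(\epsilon)\ge c\,\epsilon^{1/N}$ for small $\epsilon$, and $\alpha\le1/N\le9/n^2$.
\end{proof}

\end{document}
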